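\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title[Computing skein modules from curve operators]{Computing skein modules of $3$-manifolds from curve operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that computes the dimension and a basis of the Kauffman bracket skein module over $\Q(A)$ of any closed oriented $3$-manifold, in exponential time. It rests on a linear bound for skein relations: a combination of links that vanishes in the skein module can be shown to vanish using only links that are longer by a constant factor. We also decide linear dependence of links in every $3$-manifold with toroidal boundary. The main tool is the description of curve operators on the skein module of a handlebody as $q$-difference operators.
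\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ be a compact connected oriented $3$-manifold. Its Kauffman bracket skein module, due to Przytycki \cite{Prz91} and Turaev \cite{Tur88}, is spanned by the isotopy classes of framed links in $M$, subject to the local relations
$$L_{\times}=A\,L_0+A^{-1}L_{\infty},\qquad L\sqcup U=-(A^2+A^{-2})\,L.$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$, and $U$ is the trivial framed knot. We take coefficients in $\Q(A)$ and write $S(M)$ for this vector space. The class of a link in $S(M)$ is the natural generalization of its Jones polynomial.

Computing skein modules is an old problem, see \cite[Problem 1.92]{Kir97}. Gunningham, Jordan and Safronov \cite{GJS23} proved Witten's conjecture that $S(M)$ is finite dimensional when $M$ is closed, by a non-constructive argument (see also \cite{JR25}). Belletti and Detcherry \cite{BD25} then found an algorithm that produces a finite spanning set, and Belletti \cite{Bel26} recently bounded the dimension from above in terms of a Heegaard splitting. The exact dimension has been found one family at a time, for instance for lens spaces \cite{HP93}, the $3$-torus \cite{Car17,Gil18}, products of a surface with a circle \cite{GM19,DW21}, and manifolds satisfying a tameness and a reducedness condition \cite{DKS25}. For many small hyperbolic manifolds, the tables of \cite{Kal26} contain only inequalities.

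The difficulty is to prove that links are \emph{independent}. The lower bounds in use come from quantum invariants or from characters of $\pi_1(M)$, and nothing guarantees that they are sharp. One may list more and more relations between the elements of a spanning set, but some relation between short links might only be derivable by passing through very long ones, so one does not know when to stop. To our knowledge, no algorithm was known that computes $\dim S(M)$, or that decides whether a given link is zero in $S(M)$. Our first result does both.

\begin{theorem}\label{thm:algorithm}
There is an algorithm which, given a triangulation with $t$ tetrahedra of a closed connected oriented $3$-manifold $M$, computes the dimension and a basis of $S(M)$ in time $2^{t^{O(1)}}$. Given also a link diagram of size $N$ on the associated Heegaard surface, it computes the coordinates of the link in this basis in time $2^{(t+N)^{O(1)}}$.
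\end{theorem}

We do not claim that the algorithm is practical. However, writing down a basis does require exponential time. If $p$ and $q$ are consecutive Fibonacci numbers, the lens space $L(p,q)$ can be triangulated with $O(\log p)$ tetrahedra, and its skein module has dimension $\lfloor p/2\rfloor+1$ by \cite{HP93}.

Theorem \ref{thm:algorithm} comes from a bound on the links needed to derive a relation. Let $M=H\cup_\Sigma H'$ be a Heegaard splitting, described by curves on a triangulation of $\Sigma$ with $s$ triangles (see Definition \ref{def:diagram}). Let $S_n(\Sigma)$ be the subspace of the skein algebra $S(\Sigma)=S(\Sigma\times[0,1])$ spanned by the diagrams that meet each edge at most $n$ times.

\begin{theorem}\label{thm:linear}
There is an integer $C\le 2^{s^{O(1)}}$ such that $S_C(\Sigma)$ maps onto $S(M)$ and the following holds for all $n\geq 1$. If $x\in S_n(\Sigma)$ is zero in $S(M)$, then
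$$x=x_1+x_2,\qquad x_1,x_2\in S_{Cn}(\Sigma),$$
where $x_1$ is zero in $S(H)$ and $x_2$ is zero in $S(H')$.
\end{theorem}

The first assertion is an effective form of the finiteness theorem, in the spirit of \cite{BD25,Bel26}. The second one is the new point. Our method also applies to link complements, whose skein modules are infinite dimensional in general.

\begin{theorem}\label{thm:tori}
There is an algorithm which, given a triangulated compact connected oriented $3$-manifold $M$ whose boundary is a union of tori, and finitely many framed links in $M$, finds all linear relations between these links in $S(M)$.
\end{theorem}

In particular, one can decide membership in the peripheral ideal of Frohman, Gelca and Lofaro \cite{FGL02}, over $\Q(A)$, for any link. We make no claim on the running time in Theorem \ref{thm:tori}.

Our starting point is the work of Detcherry and Santharoubane \cite{DS22}. They showed that curves on $\Sigma$ act on the colored graph basis of $S(H)$ as difference operators, and that conversely the shift operators can be recovered from curve operators \cite[Proposition 1.2]{DS22}. Their formulas have denominators and hold away from the boundary of the cone of admissible colorings. We show that after a rescaling of the basis, the lowering shifts are recovered with no denominator and on the whole cone. A dimension count in $S(H')$, as in \cite[Section 3]{BD25}, then shows that every linear form on $S(M)$ is a solution of one holonomic system of recurrences, of controlled size.

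It remains to show that a linear form which satisfies the relations of $S(M)$ in a large box extends to one that satisfies all of them. This is not a formal matter: for general linear differential systems, the existence of power series solutions is undecidable \cite{DL84}. For holonomic differential systems, Oaku and Takayama \cite{OT01} gave algorithms based on Gr\"obner bases and $b$-functions. We use instead the counting arguments of Lipshitz \cite{Lip88} and Wilf--Zeilberger \cite{WZ92}, keeping track of the degree in $A$. This is what gives the exponential bound.

Two natural cases are left open.

\begin{question}
Does Theorem \ref{thm:tori} hold when $\partial M$ has components of higher genus? Does it hold, even for closed manifolds, with coefficients in $\Z[A^{\pm1}]$?
\end{question}

In Section \ref{sec:recurrences} we derive the recurrences from curve operators. Section \ref{sec:sequences} is about sequences and uses no topology. Theorems \ref{thm:algorithm} and \ref{thm:linear} are proved in Section \ref{sec:closed}, and Theorem \ref{thm:tori} in Section \ref{sec:tori}. Two routine estimates are deferred to the appendix.

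\section{Recurrences from curve operators}
\label{sec:recurrences}

We write $\{n\}=A^{2n}-A^{-2n}$ and $\{n\}!=\{1\}\cdots\{n\}$. For a vector $c$ we set $|c|=\max_e|c_e|$. The \emph{degree} of a Laurent polynomial is the largest absolute value of an exponent occurring in it.

\subsection{Heegaard diagrams}

A graph on a surface is \emph{dual} to a pants decomposition if it crosses each curve once and meets each pair of pants in a tripod.

\begin{definition}\label{def:diagram}
A \emph{diagram of size $s$} of a closed manifold $M$ consists of a Heegaard splitting $M=H\cup_\Sigma H'$ of genus $g\ge2$, a triangulation of $\Sigma$ with $s$ triangles, and four subcomplexes: pants decompositions $\alpha$ and $\beta$, whose curves bound disks in $H$ and $H'$ respectively, and graphs $\Gamma$ and $\Gamma'$ dual to them.
\end{definition}

The following lemma is proved in the appendix.

\begin{lemma}\label{lemma:diagram}
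From a triangulation of $M$ with $t$ tetrahedra, one constructs a diagram in time polynomial in $t$.
\end{lemma}

Fix a diagram of size $s$. Let $\alpha_1,\ldots,\alpha_m$ be the curves of $\alpha$, so that $m=3g-3=O(s)$, and number the edges of $\Gamma$ accordingly. Link diagrams on $\Sigma$ are transverse to the triangulation. The \emph{size} of a link diagram is the total number of its components, its crossings and its intersections with the edges.

\medskip
\noindent\textbf{Convention:} A quantity is \emph{small} if it is at most $P(s)$, and \emph{moderate} if it is at most $2^{P(s)}$, where $P$ is an absolute polynomial that can be read off the proofs. A product of a small number of moderate quantities is moderate. The letter $B$ denotes a moderate integer, which may grow from line to line.
\medskip

In a product $yy'\in S(\Sigma)$, the factor $y$ is on the side of $H'$. Thus $S(H)$ is a left module and $S(H')$ is a right module over $S(\Sigma)$, and
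$$J=\ker\big(S(\Sigma)\to S(H')\big)$$
is a right ideal. Attaching $3$-handles does not change a skein module. Attaching $2$-handles induces a surjection, whose kernel is spanned by the differences between a link and one of its slides over a handle \cite[Proposition 2.2]{Prz99}. Since links in $H$ can be pushed into a collar of $\Sigma$, we get
\begin{equation}\label{eq:presentation}
S(M)=S(H)/J\cdot S(H).
\end{equation}

\subsection{Multicurves on ribbon graphs}

Let $F$ be an oriented surface thickening a trivalent graph. A coloring $c$ of the edges by integers is \emph{admissible} if at each vertex the three colors have even sum and satisfy the triangle inequalities. Let $\psi_c$ be the crossingless diagram that runs $c_e$ times along each edge $e$ without turning back. We also allow the graph to have two legs. In that case $c$ has either color $1$ on both legs, or color $0$ on both. We call $c$ \emph{closed} if $\psi_c$ has no endpoints. By \emph{lower terms} than $\psi_c$ we mean a combination of diagrams $\psi_{c'}$ with $c'\ne c$ and $c'_e\le c_e$ for all $e$. The next lemma is of a well known type, compare \cite{Bul99,PS19}.

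\begin{lemma}\label{lemma:leading}
\begin{enumerate}
\item For each closed $k$ there is an integer vector $d$ with $|d|\le|k|$ such that $\psi_k\psi_c=A^{\langle d,c\rangle}\psi_{c+k}+\text{lower terms}$, for all $c$. The same holds for $\psi_c\psi_k$ with $-d$ in place of $d$.
\item If $|c|\ge3$, then $c=c'+k$ with $c'$ and $k$ admissible and nonzero, and $k$ closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near each vertex, draw the arcs of $\psi_k$ closer to $\partial F$ than those of $\psi_c$, so that they are disjoint. Along the edge $e$, the strands of $\psi_c$ then form one block. This block is crossed, all in the same direction, by a number $|d_e|\le k_e$ of strands of $\psi_k$ which does not depend on $c$. Exactly one smoothing has no turnback, and its coefficient is $\prod_eA^{d_ec_e}$ for suitable signs of the $d_e$. The other smoothings give lower terms.

(2) If $\psi_c$ is disconnected, let $k$ be the coloring of a closed component. Otherwise it is a single curve or arc, which runs twice in the same direction along some edge. Cut and reconnect it there. We get two paths without backtracking, at least one of them closed, and their colorings are admissible.
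\end{proof}

\begin{lemma}\label{lemma:slides}
The right ideal $J$ is generated by an explicit set $\mathcal Z_0$ of moderate cardinality, whose elements are differences of two link diagrams of small size.
\end{lemma}

\begin{proof}
Remove from $\Sigma$ a small disk around each vertex of the triangulation. The result $F$ thickens the dual trivalent graph. For each curve $\beta_i$ of $\beta$, choose a vertex on $\beta_i$ and a short arc $a_i$ in the corresponding disk, with its endpoints on $\partial F$. Let $a_i'$ be the band sum of $a_i$ with a copy of $\beta_i$ on the side of $H'$. By an isotopy that shrinks the band, every slide over $\beta_i$ takes the form
$$\delta_i(u)=u\cup a_i-u\cup a_i',$$
where $u$ is a tangle in $F\times[0,1]$ with two endpoints. We regard these endpoints as two legs. The map $\delta_i$ respects the skein relations, and $\delta_i(uy)=\delta_i(u)y$ for $y\in S(F)$. By Lemma \ref{lemma:leading} and induction on $\sum_e c_e$, the right $S(F)$-module of such tangles is generated by the $\psi_c$ with $|c|\le2$. We let $\mathcal Z_0$ be the set of their images under the $\delta_i$.
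\end{proof}

\subsection{Curve operators}

From now on $F\subset\Sigma$ is a neighborhood of $\Gamma$, so that $H\cong F\times[0,1]$, and $\Delta\subset\N^m$ is the monoid of admissible colorings of $\Gamma$. Inserting a Jones--Wenzl idempotent in each edge of $\psi_c$ gives a vector $\varphi_c\in S(H)$, equal to $\psi_c$ up to lower terms. The $\varphi_c$ form a basis of $S(H)$, see \cite[Lemma 2.1]{DS22}, and
$$\alpha_e\varphi_c=\lambda(c_e)\varphi_c,\qquad\text{where }\lambda(n)=-A^{2n+2}-A^{-2n-2}.$$

For a vertex $v$ of $\Gamma$, let $\sigma_v(c)$ be half the sum of the three colors at $v$. The three linear forms $\sigma_v(c)-c_e$, for $e$ at $v$, are the \emph{corner forms} of $v$. The set $\Delta$ is defined by the condition that all corner forms take values in $\N$. We call \emph{basic forms} the corner forms, the $c_e$, the $\sigma_v$ and $0$. Each of them is a sum of corner forms.

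The next lemma records what the fusion computation of \cite[Section 2.4]{DS22} gives on all of $\Delta$. We comment on it in the appendix. It applies in the same way to $H'$.

\begin{lemma}\label{lemma:fusion}
Let $y$ be a link diagram of size $N$ on $\Sigma$. There is an integer $p$, polynomial in $N+s$, such that
$$y\,\varphi_c=\sum_{|j|\le p}F^y_j(c)\,\varphi_{c+j}\qquad\text{for all }c\in\Delta,$$
where each $F^y_j(c)$ is a sum of at most $2^p$ terms of the form
$$\pm\chi(c)\,A^{a+\langle v,c\rangle}\prod_{i=1}^{r}\{L_i(c)\}^{\pm1},\qquad |a|,|v|,r\le p.$$
Each $L_i$ is a basic form plus an integer of absolute value at most $p$, and $\chi$ is the indicator function of a system of inequalities $L\ge0$ between such forms. Where $\chi(c)=1$, we have $c+j\in\Delta$ and no denominator vanishes. The terms can be listed in time $2^{(N+s)^{O(1)}}$.

If $y$ is a multicurve meeting each $\alpha_e$ in $k_e$ points, then $F_j^y=0$ unless $j_e\in\{-k_e,-k_e+2,\ldots,k_e\}$ for all $e$.
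\end{lemma}

We need the exact value of one extremal coefficient. For $c\in\Delta$, set
$$W(c)=\frac{\prod_v\{\sigma_v(c)+1\}!\ \prod_{\ell}\{\ell(c)\}!}{\prod_e\{c_e\}!},\qquad \nu(c)=\frac{W(c)}{\prod_e\{c_e+1\}!},$$
where $\ell$ runs over the three corner forms of every vertex. We view $\psi_k$ as a multicurve on $F\subset\Sigma$.

\begin{lemma}\label{lemma:extremal}
Let $b,k\in\Delta$, and let $d$ be as in Lemma \ref{lemma:leading}. Then
$$F^{\psi_k}_{k}(b)=A^{\langle d,b\rangle},\qquad F^{\psi_k}_{-k}(b+k)=A^{-\langle d,b\rangle}\,\frac{\nu(b+k)}{\nu(b)}.$$
\end{lemma}

\begin{proof}
The first formula follows from Lemma \ref{lemma:leading}. The double of $H$ is a connected sum of copies of $S^1\times S^2$, whose skein module has the empty link as a basis \cite{Prz00}. Gluing $H$ to its mirror image thus defines a form on $S(H)$, linear in the first variable and semilinear for $A\mapsto A^{-1}$ in the second. Multicurves on $\Sigma$ are self-adjoint, since they can be pushed to either side.

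Fusion along the doubled meridian disks shows, as in \cite[Theorem 4.11]{BHMV}, that the $\varphi_c$ are orthogonal, and that the square norm of $\varphi_c$ is the product of the theta graphs of the vertices divided by the product of the colored unknots of the edges. By the formula for theta graphs in \cite{MV94}, this is $\nu(c)$ up to a factor independent of $c$. The second formula is now the identity $(\psi_k\varphi_{b+k},\varphi_b)=(\varphi_{b+k},\psi_k\varphi_b)$.
\end{proof}

\subsection{Recovering the shift operators}

We isolate the lowest term of $\psi_k\varphi_c$ by a polynomial in the pants curves. The point is that the resulting factor cancels the denominator of $\nu$ exactly.

\begin{proposition}\label{prop:shift}
For $c,k\in\Delta$, let $\Pi_k(c)=\prod_e\prod_{i=1}^{k_e}\big(\alpha_e-\lambda(c_e-k_e+2i)\big)$ and $\kappa_k=\prod_e\{k_e\}!$. Then
\begin{equation}\label{eq:shift}
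\Pi_k(c)\,\psi_k\,\frac{\varphi_c}{W(c)}=\kappa_k\,A^{-\langle d,c-k\rangle}\,\frac{\varphi_{c-k}}{W(c-k)},
\end{equation}
where the right hand side is read as $0$ if $c-k\notin\Delta$.
\end{proposition}

\begin{proof}
By the last assertion of Lemma \ref{lemma:fusion}, $\Pi_k(c)$ kills every term of $\psi_k\varphi_c$ except the one along $\varphi_b$, where $b=c-k$. This term is absent if $b\notin\Delta$. Otherwise, as $\lambda(n)-\lambda(n+2i)=\{i\}\{n+i+1\}$, it is multiplied by $\kappa_k\prod_e\{c_e+1\}!/\{b_e+1\}!$. We conclude by Lemma \ref{lemma:extremal}.
\end{proof}

On sequences $g:\Z^m\to\Q(A)$, define the operators
$$(E^kg)(c)=g(c-k),\qquad (Q^vg)(c)=A^{\langle v,c\rangle}g(c).$$
They span a quantum torus with generators $E_e,Q_e$, where $Q_eE_e=AE_eQ_e$. To a linear form $f$ on $S(H)$ we associate the sequence
$$\widehat f(c)=f(\varphi_c)/W(c)\ \text{ if }c\in\Delta,\qquad \widehat f(c)=0\ \text{ otherwise}.$$
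For $y\in S(\Sigma)$, let $fy$ be the form $u\mapsto f(yu)$. For a row vector $\mathbf y=(y_\epsilon)$ of elements of $S(\Sigma)$, indexed by $\epsilon\in\{0,1,2,3\}^m$, put
$$[f,\mathbf y]=\sum_\epsilon Q^\epsilon\,\widehat{fy_\epsilon}.$$
Let $\mathcal X$ be the set consisting of the $Q_e^{\pm1}$ and of the $\kappa_kE^k$ with $k\in\Delta$ and $|k|\le2$.

\begin{corollary}\label{cor:matrices}
For each $X\in\mathcal X$ there is an explicit matrix $M_X$ over $S(\Sigma)$ such that $X[f,\mathbf y]=[f,\mathbf yM_X]$ for all $f$ and $\mathbf y$. Its entries are combinations of link diagrams of small size, with coefficients in $\Z[A^{\pm1}]$ of small degree.
\end{corollary}

\begin{proof}
For any form $h$ we have $(A^2Q_e^2+A^{-2}Q_e^{-2})\widehat h=-\widehat{h\alpha_e}$. This brings the exponents $4$ and $-1$ of $Q_e$ back into $\{0,1,2,3\}$, and settles the case $X=Q_e^{\pm1}$.

Now apply $h$ to \eqref{eq:shift}. The element $\Pi_k(c)$ is a polynomial in the $\alpha_e$ and the $A^{\pm c_e}$. Hence $\kappa_kE^k\widehat h=\sum_vQ^v\,\widehat{hy_v}$ on $\Delta$, where $|v|$ is bounded and each $y_v$ is a polynomial of degree $O(m)$ in the $\alpha_e$, times $\psi_k$. Both sides vanish outside $\Delta$, because $\Delta+k\subset\Delta$. It remains to take $h=fy_\epsilon$, to commute $E^k$ with $Q^\epsilon$, and to use the first case.
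\end{proof}

\subsection{A holonomic system}

\begin{proposition}\label{prop:system}
Let $I$ be a set of $m+1$ of the $2m$ variables $E_e,Q_e$. There are a nonzero polynomial $P_I$ in these variables with coefficients in $\Z[A^{\pm1}]$, of moderate degree in all variables including $A$, a vector $k^*$ with $|k^*|\le B$, and a row vector $\mathbf z_I$ with entries in $J\cap S_B(\Sigma)$, such that
\begin{equation}\label{eq:system}
E^{k^*}P_I\widehat f=[f,\mathbf z_I]\qquad\text{for every linear form }f\text{ on }S(H).
\end{equation}
\end{proposition}

\begin{proof}
Let $n\ge1$ and $k^*=(2n,\ldots,2n)$. Consider the $(n+1)^{m+1}$ monomials $\mu$ in the variables of $I$ whose exponents are even and lie in $[0,2n]$. The exponent of $E$ in $E^{k^*}\mu$ has even entries in $[2n,4n]$, so it belongs to $\Delta$. By Lemma \ref{lemma:leading}(2), some nonzero multiple $a_\mu E^{k^*}\mu$, with $a_\mu\in\Z[A^{\pm1}]$, is a product of at most $6mn$ elements of $\mathcal X$. Therefore
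$$a_\mu E^{k^*}\mu\,\widehat f=[f,\mathbf y_\mu],$$
where $\mathbf y_\mu$ is the row $\epsilon=0$ of a product of at most $6mn$ matrices $M_X$.

Apply Lemma \ref{lemma:fusion} to $H'$, with one small $p$ valid for all entries of the $M_X$. The images of the $\mathbf y_\mu$ in $S(H')^{4^m}$ only involve colors at most $6mnp$. They lie in a space of dimension at most $4^m(6mnp+1)^m$, so they are linearly dependent for the moderate value $n=(24mp)^m$.

For this $n$, the same lemma shows that their coordinates become Laurent polynomials of moderate degree after multiplication by a moderate power of $\{B\}!$. By Cramer's rule there is a nontrivial relation whose coefficients $b_\mu\in\Z[A^{\pm1}]$ have moderate degree. Take $P_I=\sum_\mu b_\mu a_\mu\mu$ and $\mathbf z_I=\sum_\mu b_\mu\mathbf y_\mu$.
\end{proof}

\section{Holonomic sequences with bounds}
\label{sec:sequences}

In this section $\kk$ is a field of characteristic zero, and a sequence is a map $\Z^m\to\kk(A)$. Let
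$$\T_n=\mathrm{Span}_\kk\big\{A^aQ^vE^k\ :\ |v|,|k|\le n,\ |a|\le mn^2\big\}.$$
We have $\T_n\T_{n'}\subset\T_{n+n'}$, and the union $\T$ of the $\T_n$ is a domain. A \emph{moderate system} is a family of nonzero elements $P_I\in\T_B$, one for each set $I$ of $m+1$ of the variables $E_e,Q_e$, where $P_I$ is a polynomial in the variables of $I$ over $\kk[A^{\pm1}]$. A \emph{solution} is a sequence killed by every $P_I$. The bounds below depend only on $m$ and $B$.

We order $\Z^m$ lexicographically, and call $\{|c|\le n\}$ the \emph{cube of radius $n$}. We will use the following remark twice.
\begin{equation}\label{eq:roots}
\text{If }0\ne l\in\kk[A^{\pm1},Q^{\pm1}]\text{ has degree }\le D\text{ in }A,\text{ then }l(A,A^n)\ne0\text{ for }|n|>2D.
\end{equation}
Indeed, different powers of $Q$ then contribute disjoint sets of powers of $A$.

\subsection{A zero estimate}

\begin{definition}
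A sequence $g$ has \emph{moderate growth} if $\dim_\kk\T_ng\le b\,n^{m+2}$ for all $n\ge1$, where $b$ is moderate.
\end{definition}

This is a quantitative form of $q$-holonomicity (see \cite{GL16}). The dimension is taken over $\kk$, so that it also controls degrees in $A$.

\begin{lemma}\label{lemma:growth}
A solution $g$ of a moderate system has moderate growth.
\end{lemma}

\begin{proof}
Give the $2m$ variables the weights $1,(B+1),\ldots,(B+1)^{2m-1}$. Each $P_I$ has a unique heaviest monomial $\mu_I$. Let $l\in\kk[A^{\pm1}]$ be the product of the coefficients of the $\mu_I$. It has moderate degree.

Call a monomial with nonnegative exponents \emph{reduced} if at most $m$ of its exponents are $\ge B$. A monomial $\mu$ of weight at most $w$ that is not reduced is divisible by some $\mu_I$. Multiplying $P_Ig=0$ by the quotient, we write $l\mu g$ as a combination of lighter monomials applied to $g$. The coefficients lie in $\kk[A^{\pm1}]$ and have degree at most $B'w$, with $B'\geq\deg l$ moderate. By induction on $w$, for every $\mu$ of weight at most $w$, the sequence $l^w\mu g$ is a combination of reduced monomials of weight at most $w$ applied to $g$, with coefficients of degree at most $B'w^2$. There are at most $\binom{2m}{m}B^m(w+1)^m$ such monomials.

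The elements of $\big(\prod_eQ_eE_e\big)^n\T_n$ are combinations of monomials with nonnegative exponents and weight at most $w=B''n$, with $B''$ moderate, and their coefficients have degree $O(mn^2)$. Since the operator $l^w\big(\prod_eQ_eE_e\big)^n$ is injective, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:closure}
Let $g$ have moderate growth with constant $b$, and let $L(c)=\langle w,c\rangle+a$ have moderate integer coefficients. Then the sequences
$$Yg\ \ (Y\in\T_B),\qquad \one_{L\text{ even}}\,g,\qquad \one_{L\ge0}\,g$$
have moderate growth, with constant at most $b$ times a moderate factor independent of $b$. The constant of a sum is at most the sum of the constants.
\end{lemma}

In particular, these operations can be applied a small number of times.

\begin{proof}
The claim on sums is clear, and $\T_nYg\subset\T_{n+B}\,g$. The second case follows from $\T_n(-1)^Lg=(-1)^L\T_ng$.

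For the third case, let $N=m|w|n$. If $|k|\le n$, the functions $\one_{L\ge0}(c-k)$ and $\one_{L\ge0}(c)$ differ only where $|L(c)|\le N$. Hence
$$\T_n\one_{L\ge0}\,g\ \subset\ \one_{L\ge0}\T_ng+\bigoplus_{|j|\le N}\one_{L=j}\T_ng.$$
The operator $Z_j=\prod_{|i|\le N,\,i\ne j}(A^aQ^w-A^i)$ belongs to $\T_{B'n}$ with $B'$ moderate. On the slab $|L|\le N$ it acts as $z_j\one_{L=j}$, for some nonzero $z_j\in\kk(A)$. Therefore
$$\bigoplus_{|j|\le N}z_j\one_{L=j}\T_ng\ \subset\ \one_{|L|\le N}\T_{(B'+1)n}\,g.$$
Multiplication by $z_j$ preserves dimensions, so $\dim\T_n\one_{L\ge0}\,g\le2\dim\T_{(B'+1)n}\,g$.
\end{proof}

\begin{lemma}\label{lemma:zero}
Let $h$ be a sequence of moderate growth with well-ordered support. If $h$ vanishes on a cube of large enough moderate radius, then $h=0$.
\end{lemma}

\begin{proof}
Suppose that $h\ne0$, and let $c$ be the least element of its support. Fix $e$, and let $n=\lceil b\rceil$. The monomials of $\T_n$ in $A$, $Q_e$ and $E_1,\ldots,E_m$ number more than $n^{m+3}\ge bn^{m+2}$. So $h$ is killed by a nonzero operator $\sum_kl_k(A,Q_e)E^k\in\T_n$. Let $k$ be least with $l_k\ne0$. Evaluating at $c+k$ gives $l_k(A,A^{c_e+k_e})h(c)=0$. By \eqref{eq:roots} we get $|c_e|\le2mn^2+n$.
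\end{proof}

\subsection{Extending approximate solutions}

\begin{proposition}\label{prop:extension}
Let $(P_I)$ be a moderate system. There is a moderate $C$ with the following property. Let $n\ge1$, and let $g$ be a sequence supported in $\N^m$ such that every $P_Ig$ vanishes on the cube of radius $Cn$. Then there is a solution $g'$ with well-ordered support that agrees with $g$ on the cube of radius $n$.
\end{proposition}

Note that we do not claim that $g'$ is supported in $\N^m$.

\begin{proof}
Call an operator $\sum_kl_k(A,Q)E^k$ \emph{normalized} if its least exponent $k$ is $0$, and call $l_0$ its \emph{initial coefficient}. Multiply each $P_I$ on the left by a power of $E$ to normalize it, and let $\mathcal P$ be the resulting set. For each $i$, it contains an operator $R_i$ in which $Q_i$ is the only variable $Q_e$ that may occur.

\emph{Step 1: common multiples.} We claim that for $P\in\mathcal P$ and $1\le i\le m$, there are operators $L$ and $Y$ of moderate degree such that
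\begin{equation}\label{eq:ore}
LP=YR_i,
\end{equation}
where $L$ is nonzero, normalized, and involves no $Q_e$ other than $Q_i$.

View $\T$ as a free left module over the commutative ring $\kk[A^{\pm1},E^{\pm1}]$, with basis $(Q^v)$. Let $\mathcal V$ be the set of $v\in\{0,\ldots,B\}^m$ with $v_i=0$, let $\rho$ be its cardinality, and let $N=\rho B$. The elements $Q_i^jP$ and $Q^vQ_i^jR_i$, for $0\le j\le N$ and $v\in\mathcal V$, lie in a free submodule of rank $\rho(N+B+1)$. There are $(\rho+1)(N+1)$ of them, which is one more. Cramer's rule gives a nontrivial relation \eqref{eq:ore} of moderate degree. We have $L\ne0$ because $\T$ is a domain, and we normalize $L$ by a power of $E$.

\emph{Step 2: coordinates.} Fix $B$ so large that all the operators $P,L,Y$ lie in $\T_B$. By \eqref{eq:roots}, we may also assume that the initial coefficients of $R_i$, and of the operators $L$ attached to $i$, do not vanish at any $c$ with $c_i>B$. Define new coordinates on $\Z^m$ by
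$$d_1=c_1,\qquad d_i=c_i+B(d_1+\cdots+d_{i-1}),$$
and let $\Lambda=\{c: d(c)\in\N^m\}$. This monoid contains $\N^m$. It is well-ordered, because $c$ and $d$ define the same lexicographic order. It contains every lexicographically positive $k$ with $|k|\le B$, hence all exponents of our normalized operators. With $w=(B+1)^m$, we have $|d(c)|\le w|c|$.

We may assume that $n\ge B$. Let $u=wB$, and set
$$D_1=wn+mu,\qquad D_i=B+B(D_1+\cdots+D_{i-1}),$$
$$\Omega_i=\{c\in\Z^m:\ d_j\le D_j-(m-i)u\ \text{ for all }j\le i\}\qquad(0\le i\le m).$$
Each $\Omega_i$ contains the cube of radius $n$ and is stable under subtracting elements of $\Lambda$. Also $\Omega_0=\Z^m$.

\emph{Step 3: induction.} For $i=m,\ldots,0$, we construct $g_i$ supported in $\Lambda$, equal to $g$ on the cube of radius $n$, and such that $Pg_i=0$ on $\Omega_i$ for all $P\in\mathcal P$. Then $g'=g_0$ will do. Note that $Pg_i$ automatically vanishes outside $\Lambda$. The set $\Omega_m\cap\Lambda$ lies in the cube of radius $D_m$, which is at most a moderate multiple of $n$. So for a suitable moderate $C$, we can take $g_m=g$.

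Suppose that $g_i$ is given, with $i\ge1$. Let $\Omega$ be defined by the inequalities of $\Omega_i$ with $j<i$. It contains $\Omega_i$ and $\Omega_{i-1}$. The choice of the $D_j$ ensures that
\begin{equation}\label{eq:large}
c_i>B\qquad\text{for all }c\in\Omega\setminus\Omega_i.
\end{equation}
We go through the points $c\in\Lambda\cap(\Omega\setminus\Omega_i)$ in increasing order. At each of them we change the value of $g_i$ so that the equation $R_i$ holds at $c$. This is possible because, by \eqref{eq:large}, this equation expresses the value at $c$ in terms of earlier values. Call the result $g_{i-1}$. The values on $\Omega_i$ are unchanged, so $Pg_{i-1}=0$ on $\Omega_i$ for all $P\in\mathcal P$. Hence $R_ig_{i-1}=0$ on all of $\Omega$.

Let $P\in\mathcal P$ and $h=Pg_{i-1}$. The operator $Y$ shifts the coordinates $d_j$ by at most $u$, so \eqref{eq:ore} shows that $Lh=0$ on $\Omega_{i-1}$. Suppose that $h$ does not vanish on $\Omega_{i-1}$, and let $c\in\Omega_{i-1}$ be least with $h(c)\ne0$. Then $0=(Lh)(c)=l_0(A,A^{c_i})h(c)$, where $l_0$ is the initial coefficient of $L$. But $c\notin\Omega_i$, so $l_0(A,A^{c_i})\ne0$ by \eqref{eq:large}. This contradiction completes the induction.
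\end{proof}

\section{Skein modules of closed manifolds}
\label{sec:closed}

\subsection{A finite presentation}

Let $\mathcal Z\subset J\cap S_B(\Sigma)$ consist of the set $\mathcal Z_0$ of Lemma \ref{lemma:slides} and of the entries of the vectors $\mathbf z_I$ of Proposition \ref{prop:system}. Define
$$V_n=\mathrm{Span}\{\varphi_c:\ |c|\le n\},\qquad \mathcal R_n=\mathrm{Span}\{z\varphi_c:\ z\in\mathcal Z,\ |c|\le n\}\subset J\cdot S(H).$$

\begin{proposition}\label{prop:main}
There is a moderate $C$ such that
\begin{enumerate}
\item $V_C+J\cdot S(H)=S(H)$;
\item $V_n\cap J\cdot S(H)\subset\mathcal R_{Cn}$ for all $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Section \ref{sec:sequences} with $\kk=\Q$ and the system of Proposition \ref{prop:system}.

(1) If a linear form $f$ vanishes on $J\cdot S(H)$, then $\widehat f$ is a solution by \eqref{eq:system}. If $f$ also vanishes on $V_C$, then $f=0$ by Lemmas \ref{lemma:growth} and \ref{lemma:zero}.

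(2) Let $f$ be a linear form that vanishes on $\mathcal R_{Cn}$. It is enough to find a form $f'$ that vanishes on $J\cdot S(H)$ and agrees with $f$ on $V_n$. At the cost of increasing $C$, we may assume that $n$ exceeds any given moderate number.

\emph{Step 1: extension.} By \eqref{eq:system}, each $P_I\widehat f$ vanishes on the cube of radius $Cn-B$. For $C$ large enough, Proposition \ref{prop:extension} gives a solution $g'$ with well-ordered support that agrees with $\widehat f$ on the cube of radius $n$. By Lemma \ref{lemma:growth} it has moderate growth, with a constant that depends neither on $n$ nor on $f$.

\emph{Step 2: support.} The set $\Delta$ is defined by $O(m)$ inequalities and parity conditions. By Lemma \ref{lemma:closure}, the sequence $g'-\one_\Delta g'$ has moderate growth. It vanishes on the cube of radius $n$, so it is zero by Lemma \ref{lemma:zero}. Thus $g'=\widehat{f'}$ for a linear form $f'$, which agrees with $f$ on $V_n$.

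\emph{Step 3: handle slides.} Let $z\in\mathcal Z_0$, and let $p$ be the small integer given by Lemma \ref{lemma:fusion}. For $c\in\Delta$ we have
$$\widehat{f'z}(c)=\sum_{|j|\le p}F^z_j(c)\,\frac{W(c+j)}{W(c)}\,g'(c+j).$$
Divide $\Delta$ into cells, according to the values of $\min(\ell(c),p)$ for all corner forms $\ell$. Each cell $\Theta$ is cut out of $\Delta$ by $O(m)$ inequalities, and the functions $\chi$ of Lemma \ref{lemma:fusion} are constant on it. When $c$ and $c+j$ lie in $\Delta$, the quotient $W(c+j)/W(c)$ is a product of a small number of nonzero factors $\{L(c)\}^{\pm1}$. Every $\{L(c)\}$ is a Laurent polynomial in $A$ and the $A^{c_e}$.

Let $U$ be the product of the denominators of all the terms present on $\Theta$. It vanishes nowhere on $\Theta$, and $U\,\widehat{f'z}=Yg'$ on $\Theta$ for some $Y\in\T_B$. By Lemma \ref{lemma:closure}, the sequence $\one_\Theta Yg'$ has moderate growth. Its support lies in $\N^m$. It vanishes on the cube of radius $n-p$, where $f'(z\varphi_c)=f(z\varphi_c)=0$. So it is zero by Lemma \ref{lemma:zero}.

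Hence $f'z=0$ for all $z\in\mathcal Z_0$. As $\mathcal Z_0$ generates the right ideal $J$, the form $f'$ vanishes on $J\cdot S(H)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

Let $C$ be as in Proposition \ref{prop:main}. Each $\varphi_c$ is the image of an element $y_c\in S_{B|c|}(\Sigma)$ supported in $F$. By \eqref{eq:presentation} and Proposition \ref{prop:main}(1), $S_{BC}(\Sigma)$ maps onto $S(M)$.

Let $x\in S_n(\Sigma)$ be zero in $S(M)$. It is a combination of multicurves that meet each $\alpha_e$ at most $Bn$ times, so its image in $S(H)$ lies in $V_{Bn}\cap J\cdot S(H)$. By Proposition \ref{prop:main}(2), this image equals $\sum a_{z,c}\,z\varphi_c$, with $z\in\mathcal Z$ and $|c|\le CBn$. Put $x_2=\sum a_{z,c}\,zy_c$ and $x_1=x-x_2$. Then $x_2\in J$, the element $x_1$ is zero in $S(H)$, and both lie in $S_{C'n}(\Sigma)$ with $C'=B+CB^2$. \qed

\subsection{Proof of Theorem \ref{thm:algorithm}}

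By \eqref{eq:presentation} and Proposition \ref{prop:main},
\begin{equation}\label{eq:finite}
S(M)=V_n/(V_n\cap\mathcal R_{Cn})\qquad\text{for all }n\ge C.
\end{equation}
The algorithm is the following.
\begin{enumerate}
\item Build a diagram of $M$, the set $\mathcal Z_0$ and the matrices $M_X$. For each link diagram that occurs in them, list the terms of Lemma \ref{lemma:fusion}, for both $H$ and $H'$.
\item Compute the images of the $\mathbf y_\mu$ in $S(H')^{4^m}$, applying one matrix $M_X$ at a time, and solve for the coefficients $b_\mu$. This presents each $\mathbf z_I$ as a combination of rows of products of the $M_X$.
\item Compute $z\varphi_c$ for $z\in\mathcal Z$ and $|c|\le C^2$, again one matrix at a time.
\item Select among the $\varphi_c$ a basis of \eqref{eq:finite} for $n=C$.
\end{enumerate}
All colors that occur are moderate, so all matrices have moderate dimensions, and we multiply a moderate number of them. After clearing denominators by a moderate power of $\{B\}!$, their entries lie in $\Z[A^{\pm1}]$, have moderate degree, and have coefficients of moderate bit length. Linear algebra on such matrices takes time polynomial in these quantities. The total time is moderate, that is $2^{t^{O(1)}}$ by Lemma \ref{lemma:diagram}.

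Given a link diagram of size $N$, we apply Lemma \ref{lemma:fusion} to $\varphi_0$ to write it as an element of $V_p$. We then reduce it using \eqref{eq:finite} with $n=C+p$. \qed

\section{Manifolds with toroidal boundary}
\label{sec:tori}

Let $\partial M$ consist of $b\ge1$ tori. Choose an essential simple closed curve $\mu_i$ on each of them, and let $\K=\Q(A,X_1,\ldots,X_b)$. Following \cite{BD25}, we localize at these curves:
$$S^\mu(M)=S(M)\otimes_{\Q(A)[\mu_1,\ldots,\mu_b]}\K,\qquad \mu_i\mapsto-A^2X_i^2-A^{-2}X_i^{-2}.$$

\subsection{Reduction to localized skein modules}

\begin{lemma}\label{lemma:localize}
On each boundary torus, fix two simple closed curves that meet once. An element $x\in S(M)$ is zero if and only if it is zero in $S^\mu(M)$ for each of the $2^b$ ways of choosing the $\mu_i$ among these curves.
\end{lemma}

\begin{proof}
By \cite{FG00}, the skein algebra $\mathcal B$ of the torus is the subalgebra of the quantum torus $\mathcal A=\Q(A)\langle Y^{\pm1},Z^{\pm1}\rangle/(YZ-A^2ZY)$ fixed by the inversion of $Y$ and $Z$. The two curves correspond to $Y+Y^{-1}$ and $Z+Z^{-1}$. As $\mathcal B$ is a direct summand of $\mathcal A$ as a bimodule, every $\mathcal B$-module $\mathcal N$ embeds in $\mathcal A\otimes_{\mathcal B}\mathcal N$.

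Suppose that $x\in\mathcal N$ is killed by a nonzero polynomial in each of the two curves. Then the $Z^jx$ span a finite dimensional space, and each of them is killed by a nonzero polynomial in $Y$. So $\mathcal Ax$ is finite dimensional. Taking determinants in $YZ=A^2ZY$ gives $x=0$.

Thus a nonzero $x$ survives localization at one of the two curves. The same argument works over any extension field of $\Q(A)$, so we can treat the tori one after the other.
\end{proof}

\subsection{Generic colors}

Fill $M$ along the $\mu_i$, and let $L$ be the union of the cores. Add the filling solid tori to a neighborhood of $\partial M$ and of the $1$-skeleton. This gives a Heegaard splitting $H\cup_\Sigma H'$ of the closed manifold in which $L$ is part of a spine of $H$. After stabilizing and sliding edges, we obtain a diagram in which the components of $L$ are the cores of $b$ loop edges of $\Gamma$, which we call \emph{special}. This construction is effective. Let $H^\circ$ be the complement in $H$ of an open neighborhood of $L$. It is a compression body, so its links can be pushed into a collar of $\Sigma$. As in \eqref{eq:presentation}, we get $S(M)=S(H^\circ)/J\cdot S(H^\circ)$.

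Write colorings as $(c',j)$, where $j\in\Z^b$ lists the colors of the special edges. Let $\Delta'$ be the set of $c'$ such that $(c',j)\in\Delta$ when all $j_i$ are large. It is defined by inequalities and parity conditions. Let $\mathcal S$ be the $\K$-vector space with basis $\varphi_{c',j}$, for $c'\in\Delta'$ and $j\in\Z^b$.

Fix $(c',j)$ and let $a\in\N^b$ have large entries. By Lemma \ref{lemma:fusion}, the coefficients of a curve operator at $(c',j+a)$ are rational functions of $A$ and the $A^{a_i}$. So is the quotient $W(c',j+a)/W(0,a)$. Replacing $A^{a_i}$ by $X_i$ defines curve operators on $\mathcal S$ and a nowhere vanishing function $W$ on $\Delta'\times\Z^b$. An identity of rational functions that holds for all large $a$ holds identically. Hence, as in \cite[Section 2.2]{DS22}, $\mathcal S$ is an $S(\Sigma)$-module. For the same reason Lemma \ref{lemma:extremal} and \eqref{eq:shift}, and therefore \eqref{eq:system}, remain true. For the $i$-th special edge, the operator $Q_e$ is now multiplication by $X_iA^{j_i}$.

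If $y\in S(\Sigma)$ is zero in $S(H^\circ)$, it kills the link $L$ colored by any $a$, so $y\varphi_{0,0}=0$ in $\mathcal S$. Thus $y\mapsto y\varphi_{0,0}$ induces a map of $S(\Sigma)$-modules $\pi:S^\mu(H^\circ)\to\mathcal S$.

\begin{lemma}\label{lemma:generic}
The map $\pi$ is an isomorphism. Hence $S^\mu(M)=\mathcal S/J\cdot\mathcal S$.
\end{lemma}

\begin{proof}
The curves $\alpha_e$ act on the $\varphi_{c',j}$ with distinct joint eigenvalues, so the image of $\pi$ is spanned by basis vectors. By Lemma \ref{lemma:extremal}, the set of their indices is stable under adding an element of $\Delta$ and under lowering some $j_i$ by one. So $\pi$ is onto. It now suffices to show that the $\alpha_e$ act locally finitely on $S^\mu(H^\circ)$, that their joint eigenvalues occur in $\mathcal S$, and that the generalized eigenspaces have dimension at most one.

Cut $H^\circ$ along the disks of the non-special edges, and insert Jones--Wenzl idempotents there. The pieces are balls and $b$ thickened tori. So $S(H^\circ)$ is a quotient of $\bigoplus_{c'\in\Delta'}\bigotimes_i\mathcal N(n_i)$. Here $n_i$ is the color of the edge adjacent to the $i$-th special edge, and $\mathcal N(n)$ is the skein module of the thickened torus with one point colored $n$ on its outer boundary. A non-special $\alpha_e$ acts on the summand $c'$ by $\lambda(c'_e)$.

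The space $\mathcal N(n)$ is spanned by crossingless diagrams on a one-holed torus with $n$ endpoints and no trivial or boundary parallel component. Filter it by the number $r$ of intersections with the special curve $\alpha_e$. For a given $r$, these diagrams differ by twisting along the hole and along $\alpha_e$. The first twist is a framed braid next to the idempotent, so it acts by a scalar.

For $r=0$, the graded piece is cyclic over $\Q(A)[\mu_i]$, and $\alpha_e$ acts as $\mu_i$. For $r>0$, it is a quotient of $\Q(A)[T^{\pm1}]$, where $T$ is the fractional twist along $\alpha_e$. Stacking this curve below or above a diagram gives, for a suitable direction of $T$,
$$\mu_i=A^rT+A^{-r}T^{-1},\qquad\alpha_e=A^{-r}T+A^rT^{-1}.$$
After extending scalars to $\K$, this piece has dimension at most two, and the eigenvalues of $\alpha_e$ on it are among those for $j_i=r$ and $j_i=-r$, each at most once. This proves the claim.
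\end{proof}

\subsection{Proof of Theorem \ref{thm:tori}}

Define $V_n$ and $\mathcal R_n$ in $\mathcal S$ as in Section \ref{sec:closed}, with the condition $|c'|\le n$ and no condition on $j$. We claim that Proposition \ref{prop:main}(2) still holds.

Let $m'=m-b\geq 1$. Keep only those $P_I$ for which $I$ consists of the $b$ special variables $Q_e$ and of $m'+1$ of the $2m'$ non-special variables. These operators do not shift $j$. For fixed $j$, put $\kk_j=\Q(X_1A^{j_1},\ldots,X_bA^{j_b})$, so that $\K=\kk_j(A)$. The $X_iA^{j_i}$ are algebraically independent over $\Q(A)$. So on sequences in $c'$, these $P_I$ give a moderate system over $\kk_j$, with a bound independent of $j$.

Let $f:\mathcal S\to\K$ be a linear form vanishing on $\mathcal R_{Cn}$. Apply Steps 1 and 2 of the proof of Proposition \ref{prop:main} to each sequence $\widehat f(\cdot,j)$. We get solutions $g'_j$ supported in $\Delta'$, which together define a form $f'$ that agrees with $f$ on $V_n$. For $z\in\mathcal Z_0$, the sequence $\widehat{f'z}(\cdot,j)$ involves only the $g'_{j+i}$ with $|i|\le p$. These are solutions of moderate systems over the same field $\kk_j$, and there are moderately many of them. Hence Step 3 applies for each $j$, with cells in $\Delta'$. This proves the claim.

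Let $\tau_i$ be the semilinear automorphism of $\mathcal S$ that replaces $X_i$ by $AX_i$ and raises $j_i$ by one. It commutes with $S(\Sigma)$. Over the skew Laurent polynomial ring $\K[\tau_1^{\pm1},\ldots,\tau_b^{\pm1}]$, each $V_n$ is free of finite rank, and $\mathcal R_{Cn}$ is generated by the finitely many vectors $z\varphi_{c',0}$ with $z\in\mathcal Z$ and $|c'|\le Cn$. Gr\"obner bases for Ore algebras \cite{CS98} compute a $\K$-linear normal form modulo a finitely generated submodule of a free module of finite rank.

Given finitely many links in $M$, push them to $\Sigma$ and compute their images in some $V_n$. By Lemma \ref{lemma:generic} and the claim, a combination of the links is zero in $S^\mu(M)$ exactly when the same combination of their normal forms modulo $\mathcal R_{Cn}$ is zero. Clearing denominators and comparing monomials in the $X_i$ turns this into a finite linear system over $\Q(A)$. By Lemma \ref{lemma:localize}, the relations in $S(M)$ are the common solutions of $2^b$ such systems. \qed

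\appendix
\section{Size estimates}

\begin{proof}[Proof of Lemma \ref{lemma:diagram}]
Let $H$ be a regular neighborhood of the graph dual to the triangulation. It has genus $g=t+1$, and $\Sigma$ meets each tetrahedron in a four-holed sphere. Let $\alpha$ consist of the curves in which $\Sigma$ meets the faces, and of one curve in each four-holed sphere that separates the holes into two pairs. Choose a point on each face curve, and join the four points of each four-holed sphere by a trivalent tree. This gives $\Gamma$. The meridians of $H'$ around the edges of the triangulation meet each four-holed sphere in six arcs. Only finitely many local pictures are needed, so all these curves lie in a triangulation of $\Sigma$ of size $O(t)$.

Keep the $g$ meridians of the edges outside a maximal tree of the $1$-skeleton. They cut $\Sigma$ into a sphere with $2g$ holes. Following a spanning tree of its dual graph, draw disjoint arcs from a base point to the holes, arriving at matching points on the two copies of each meridian. Resolving the base point into a rooted trivalent tree gives $\Gamma'$. For each new edge, take the boundary of a neighborhood of the part of the graph beyond this edge, together with the holes that it reaches. These curves can be chosen disjoint, and they complete the meridians to a pants decomposition $\beta$ dual to $\Gamma'$. In all we have drawn polynomially many segments in each triangle. We subdivide along them.
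\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:fusion}]
Smoothing the crossings and removing trivial circles writes $y$ as a sum of $2^{O(N)}$ multicurves with monomial coefficients. Each of them meets $\alpha\cup\Gamma$ at most $N$ times, so its Dehn--Thurston coordinates with respect to $\alpha$ and $\Gamma$ are $O(N)$.

We then follow \cite[Section 2.4]{DS22}. First, each strand is fused into $\Gamma$ where it crosses a pants curve. Then the remaining arcs colored $1$ are removed one at a time, by the triangle, half twist and bigon rules of \cite{MV94}. An arc passes each other endpoint and each twist a polynomially bounded number of times, so polynomially many rules are applied.

Each rule has at most two terms and changes colors by at most one. Its coefficient is a signed monomial in $A$ and the $A^{c_e}$, times a quotient of boundedly many factors $\{L(c)\}$. The rules hold for all admissible colors, with the convention that a term is omitted when one of its colorings is not admissible. The denominators of the remaining terms are nonzero. The admissibility of the intermediate and final colorings is the system of inequalities defining $\chi$. Finally, the shift $j_e$ is a sum of one sign for each intersection point with $\alpha_e$.
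\end{proof}

\end{document}
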